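\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\vc}{\mathsf{vc}}
\newcommand{\ETH}{\textsf{ETH}}
\newcommand{\SETH}{\textsf{SETH}}
\newcommand{\pwSETH}{\textsf{pw-SETH}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LC}{\textsc{Labeled Contractibility}}
\newcommand{\MCLC}{\textsc{Maximum Common Labeled Contraction}}
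\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{The Exact Treewidth Exponents of\\ Labeled Graph Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \LC\ problem asks whether a vertex-labeled graph $G$ can be contracted to a given labeled graph $H$. Mathur and Tale~[FSTTCS 2025] proved that, under the Exponential Time Hypothesis (\ETH), its optimal dependence on the treewidth $\tw$ of $G$ is $2^{\Theta(\tw^2)}$.

We determine the constant in the exponent. We give a deterministic algorithm with running time $2^{\tw^2/2+\calO(\tw\log\tw)}\cdot n^{\calO(1)}$, and show that $1/2$ cannot be replaced by a smaller constant unless the Strong Exponential Time Hypothesis (\SETH) fails. The lower bound needs only the weaker Primal Pathwidth \SETH.

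Mathur and Tale conjectured that dynamic programming over tree decompositions extends to \MCLC. We settle both readings of this conjecture. In terms of the treewidth $w$ of $G\cup H$, the problem can be solved in time $2^{3w^2/2+\calO(w\log w)}\cdot n^{\calO(1)}$, and $3/2$ is optimal under the same hypothesis. If only the treewidths of $G$ and $H$ are bounded, the problem is \NP-complete, already for two subcubic trees. This answers a question of Lafond and Marchand~[WADS 2025]. Finally, we show that the quadratic exponent for \LC\ is necessary under the \ETH\ even for the vertex cover number.

\medskip\noindent\emph{Keywords}: Labeled Contraction, Treewidth, SETH Lower Bound
\end{abstract}

\section{Introduction}

Edge contraction is a basic way of simplifying a graph, but questions about it become hard very quickly. It is \NP-complete to recognize the graphs that contract to a path on four vertices~\cite{BV87}, and also to decide whether one unlabeled tree contracts to another~\cite{MT92}. Contractions also provide a measure of similarity. They underlie the Robinson--Foulds distance between evolutionary trees~\cite{RF81} and its extension to phylogenetic networks~\cite{MTTL24}. In such applications the vertices have names, which a contraction has to respect. This led Lafond and Marchand~\cite{LM25} to the following two problems. Formal definitions are in Section~\ref{sec:prelims}.

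\defproblem{\LC}{Labeled graphs $G$ and $H$ such that $V(H)\subseteq V(G)$.}{Does some sequence of labeled contractions turn $G$ into $H$?}

\defproblem{\MCLC}{Labeled graphs $G$ and $H$, and an integer $k$.}{Can $G$ and $H$ be made equal by at most $k$ labeled contractions in total?}

Using Courcelle's theorem, Lafond and Marchand showed that the first problem is fixed-parameter tractable in the treewidth $\tw$ of $G$. Mathur and Tale~\cite{MT25} gave an algorithm with running time $2^{\calO(\tw^2)}\cdot n^{\calO(1)}$ and excluded $2^{o(\tw^2)}\cdot n^{\calO(1)}$ under the \ETH. To our knowledge, these are the best known bounds. They leave the constant in the exponent open. The algorithm stores two disjoint graphs on a bag that may have about $2\tw$ vertices, which allows $3^{(2+o(1))\tw^2}$ table entries, while the lower bound yields only an unspecified positive constant.

Our main result closes this gap. The lower bound assumes the Primal Pathwidth \SETH\ (\pwSETH) of Lampis~\cite{Lampis25}, which follows from the \SETH\ and also from the Set Cover Conjecture.

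\begin{restatable}{theorem}{thmLC}\label{thm:lc}
Let $\tw$ be the treewidth of $G$. Then \LC
\begin{itemize}[nosep]
\item can be solved deterministically in time $2^{\frac12\tw^2+\calO(\tw\log\tw)}\cdot n^{\calO(1)}$; but
\item cannot be solved in time $2^{(\frac12-\eps)\tw^2}\cdot n^{\calO(1)}$ for any $\eps>0$, unless the \pwSETH\ fails.
\end{itemize}
\end{restatable}

The algorithm does not need a decomposition as input, and it also counts the solutions. It works on a decomposition of $G$ itself and keeps one bit for each pair of vertices in a bag. The lower bound holds even when $\tw$ is replaced by the width of a given path decomposition of $G\cup H$. The closest result of this form that we know is Lampis's tight bound for hitting all $4$-cycles on graphs of bounded pathwidth~\cite{Lampis25}, where the constant is also $1/2$.

Lafond and Marchand left open the complexity of \MCLC\ when both graphs have bounded treewidth. Mathur and Tale conjectured that their dynamic programming extends to this problem. Their algorithm runs on a decomposition of $G\cup H$, so there are two natural parameters. For \textsc{Yes}-instances of \LC, the treewidths of $G$ and $G\cup H$ are within a constant factor~\cite{LM25}. For the common contraction problem they behave very differently. We first confirm the conjecture for the union and find the optimal constant, which is three times as large as before.

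\begin{restatable}{theorem}{thmMCLC}\label{thm:mclc}
Let $w$ be the treewidth of $G\cup H$. Then \MCLC
\begin{itemize}[nosep]
\item can be solved deterministically in time $2^{\frac32w^2+\calO(w\log w)}\cdot n^{\calO(1)}$; but
\item cannot be solved in time $2^{(\frac32-\eps)w^2}\cdot n^{\calO(1)}$ for any $\eps>0$, unless the \pwSETH\ fails.
\end{itemize}
\end{restatable}

Again, the lower bound holds for the width of a given path decomposition. Fixed-parameter tractability alone could be obtained from a logical meta-theorem, as in~\cite{LM25}; the content of Theorem~\ref{thm:mclc} is the running time. The constant has a simple source. A bag of size $w+1$ can see about $2w$ vertices of the common contraction, and a graph of treewidth $w$ on $2w$ vertices can have about $\frac32w^2$ edges.

For the treewidths of the two graphs taken separately, the conjecture is false unless $\mathsf{P}=\NP$.

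\begin{restatable}{theorem}{thmTrees}\label{thm:trees}
\MCLC\ is \NP-complete even when $G$ and $H$ are trees on the same vertex set, with maximum degree three and pathwidth at most three.
\end{restatable}

Mathur and Tale also asked whether the feedback vertex set number or the vertex cover number allows faster algorithms. We show that the exponent remains quadratic for the vertex cover number, and hence for both.

\begin{restatable}{theorem}{thmVC}\label{thm:vc}
Unless the \ETH\ fails, \LC\ cannot be solved in time $2^{o(\vc^2)}\cdot n^{\calO(1)}$, where $\vc$ is the vertex cover number of $G\cup H$.
\end{restatable}

Several ingredients come from earlier work. Our description of witness sets on a bag is a variant of the one in~\cite{MT25}, which also encodes constraints in pairs of representatives. Replacing exact conditions by signed sums to speed up join nodes is a standard idea~\cite{vRBR09}. Lemma~\ref{lem:names} adapts the high-degree rule for \textsc{Vertex Cover}~\cite{BG93}. Reductions in which a value may change in only one direction along a decomposition go back to Lokshtanov, Marx and Saurabh~\cite{LMS18}, and were developed for the \pwSETH\ in~\cite{Lampis25}. Theorem~\ref{thm:trees} exploits conflicting ancestor relations, as do hardness proofs for comparing unordered trees~\cite{ZJ94}. The grouping in Theorem~\ref{thm:vc} is in the spirit of~\cite{ALSZ19}.

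\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:lc} proves Theorem~\ref{thm:lc}, and Section~\ref{sec:mclc} reuses its tools to prove Theorem~\ref{thm:mclc}. Sections~\ref{sec:trees} and~\ref{sec:vc} prove Theorems~\ref{thm:trees} and~\ref{thm:vc}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelims}

We write $[m]=\{1,\dots,m\}$ and $uv$ for the pair $\{u,v\}$. Graphs are finite and simple, and vertices are identified with their labels. The graph $G\cup H$ has vertex set $V(G)\cup V(H)$ and edge set $E(G)\cup E(H)$, and $n$ is its number of vertices. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. A \emph{labeled contraction} merges the two ends of an edge into one vertex, which keeps one of their two labels.

\begin{definition}
For $S\subseteq V(G)$, an \emph{$S$-partition} of $G$ is a partition $\calW=(W_u)_{u\in S}$ of $V(G)$ such that $u\in W_u$ and $G[W_u]$ is connected for all $u\in S$. We call $W_u$ a \emph{witness set} and $u$ its \emph{representative}. By $Q(\calW)$ we denote the set of pairs $uv$ for which $W_u$ and $W_v$ are adjacent.
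\end{definition}

A graph $H$ with $V(H)\subseteq V(G)$ is a labeled contraction of $G$ if and only if $G$ has a $V(H)$-partition $\calW$ with $Q(\calW)=E(H)$~\cite[Observation~2]{LM25}. Such a partition is a \emph{witness structure}. Hence \MCLC\ asks for a set $S\subseteq V(G)\cap V(H)$ with $|V(G)|+|V(H)|-2|S|\le k$, together with $S$-partitions $\calW^G$ of $G$ and $\calW^H$ of $H$ such that $Q(\calW^G)=Q(\calW^H)$.

We use standard facts about tree decompositions~\cite{book}, and the Helly property: pairwise intersecting subtrees of a tree have a common node. Here a decomposition $(T,(X_t))$ is \emph{nice} if $T$ is rooted, every node has at most two children, the root bag is empty, and of any two adjacent bags one contains the other and has at most one more vertex. Every decomposition can be made nice in polynomial time without increasing its width. We write $b$ for the maximum bag size, $V_t$ for the union of the bags at and below $t$, and $h(v)$ for the topmost node whose bag contains $v$.

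\begin{proposition}[Korhonen and Lokshtanov~\cite{KL23}]\label{prop:kl}
Given an $n$-vertex graph, an integer $j$ and a rational $\eps\in(0,1)$, one can in time $j^{\calO(j/\eps)}n^4$ either find a tree decomposition of width at most $(1+\eps)j$ or conclude that the treewidth exceeds $j$.
\end{proposition}

We apply this for $j=2,3,\dots$ with $\eps=\min\{1/2,\,c\lceil\log j\rceil/j\}$, where $c$ is a large constant. For a graph of treewidth $w$, this takes time $2^{w^2/2+\calO(w\log w)}n^{\calO(1)}$ and gives a nice decomposition with $b\le w+\calO(\log w)$, so that
\begin{equation}\label{eq:b}
\tbinom b2\le\tfrac12w^2+\calO(w\log w).
\end{equation}

The \emph{primal graph} of a CNF formula joins two variables if they share a clause. The \emph{incidence graph} joins each clause to its variables. The \pwSETH~\cite{Lampis25} states that there is no $\eps>0$ for which satisfiability of a 3-CNF formula $\Phi$, given with a path decomposition of its primal graph of width $p$, can be decided in time $(2-\eps)^p|\Phi|^{\calO(1)}$. The \ETH, together with the Sparsification Lemma, implies that \textsc{3-Sat} with $m$ clauses cannot be solved in time $2^{o(m)}$~\cite{IPZ01}.

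\section{Parameterized by Treewidth}\label{sec:lc}

This section proves our main result.

\thmLC*

\subsection{Algorithmic Result}

Fix a nice tree decomposition $(T,(X_t))$ of $G$. For an $S$-partition $\calW$ and $u\in S$, let $T_u$ be the set of nodes whose bags meet $W_u$. It is a subtree containing $h(u)$. We say that $u$ is \emph{active} at the nodes of $T_u$; at most $b$ representatives are active at any node. Let $I(\calW)$ be the set of pairs $uv$ with $T_u\cap T_v\ne\emptyset$. Then $Q(\calW)\subseteq I(\calW)$, and the subtrees $T_u$ show that the graph $(S,I(\calW))$ has treewidth at most $b-1$.

We first prepare two general tools, which are used again in Section~\ref{sec:mclc}.

\begin{definition}[Trace]
The \emph{trace} of $\calW$ at a node $t$ is the tuple $(S_t,\calP_t,\calC_t,\pi_t)$, where
\begin{itemize}[nosep]
\item $S_t=S\cap X_t$, and $\calP_t$ consists of the nonempty sets $W_u\cap X_t$;
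\item $\calC_t$ consists of the nonempty sets $K\cap X_t$, where $K$ is a component of some $G[W_u\cap V_t]$;
\item the \emph{pointer} $\pi_t(W_u\cap X_t)$ is $t$ if $t=h(u)$, and otherwise is the neighbor of $t$ in the direction of $h(u)$.
\end{itemize}
\end{definition}

There are $2^{\calO(b\log b)}$ tuples of this shape at each node. For adjacent nodes $s$ and $t$, a part $P'\in\calP_s$ \emph{continues} $P\in\calP_t$ if $P\cap P'\ne\emptyset$.

\begin{lemma}\label{lem:trace}
Taking traces is a bijection from the $S$-partitions of $G$, over all $S$, to the families of tuples that obey the following rules.
\begin{enumerate}[label=(T\arabic*),nosep]
\item For adjacent $s$ and $t$, the sets $S_s,S_t$ agree on $X_s\cap X_t$, and so do the partitions $\calP_s,\calP_t$.
\item $\calC_t$ is the finest partition of $X_t$ that keeps two vertices together whenever they are adjacent and lie in one part of $\calP_t$, or lie in one part of $\calC_s$ for a child $s$. If $s$ is a child of $t$, $v\in X_s\setminus X_t$ and $\{v\}\in\calC_s$, then $\{v\}\in\calP_s$.
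\item Each $P\in\calP_t$ contains at most one vertex of $S_t$, and $\pi_t(P)=t$ exactly when it contains such a vertex $u$ with $h(u)=t$. If $\pi_t(P)=s\ne t$, then $P$ has a continuation at $s$. Whenever $P'\in\calP_s$ continues $P$, exactly one of $\pi_t(P)=s$ and $\pi_s(P')=t$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The traces of an $S$-partition obey the rules. For the last sentence of (T2), note that the component of $v$ in $G[W_u\cap V_s]$ avoids $X_t$, so it has no neighbor outside $V_s$ and must be all of $W_u$. The traces also determine the partition, because every edge lies in a bag and the witness sets are connected.

Conversely, take a family that obeys the rules, and let $S=\bigcup_tS_t$. Form a graph on the pairs $(t,P)$ with $P\in\calP_t$ by joining each part to its continuations. By (T1), a part has at most one continuation at each neighboring node. As $T$ is a tree, each component of this graph therefore maps isomorphically onto a subtree of $T$. All parts containing a given vertex lie in one component. The components thus define a partition of $V(G)$ that induces $\calP_t$ on every bag. Let $W$ be one of its classes and $T_W$ the corresponding subtree.

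By (T2) and induction from the leaves, $\calC_t$ records the components of $G[W\cap V_t]$ on $X_t$. Let $K$ be a component of $G[W]$, and let $s$ be the topmost node whose bag meets $K$. Then $K\cap X_s$ is a single vertex $v$, which is missing from the parent bag, and $\{v\}\in\calC_s$. By (T2), $W\cap X_s=\{v\}$. Hence $s$ is the top node of $T_W$, and $v$ does not depend on $K$. So $G[W]$ is connected.

By (T3), the pointers orient every edge of $T_W$, and no node has two outgoing edges. Counting edges shows that there is exactly one sink, towards which all edges point. Again by (T3), the sinks correspond bijectively to the vertices $u\in W\cap S$, via $u\mapsto h(u)$. Thus $W$ contains exactly one vertex of $S$, and the pointers are the right ones.
\end{proof}

The second tool is the dynamic program. Suppose that every node $t$ has a list $\Sigma_t$ of at most $A$ \emph{signatures}. A designated piece of each signature is its \emph{frame}, and at most $B$ frames occur at a node. A \emph{selection} picks one $\sigma_t\in\Sigma_t$ for every $t$. It is \emph{consistent} if it passes given tests of two kinds.
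\begin{itemize}[nosep]
\item A \emph{frame test} reads the frames of a node and its children.
\item A \emph{key test} for an edge $st$ of $T$ computes one key from $\sigma_s$ and the frame of $\sigma_t$, and another from $\sigma_t$ and the frame of $\sigma_s$. Either computation may reject; otherwise the keys must be equal.
\end{itemize}
The \emph{weight} of a selection is a product with one factor $\pm\alpha^i\beta^j$ for each non-root node $s$. Here $\alpha,\beta$ are indeterminates, $|i|,|j|\le n^{\calO(1)}$, and the factor depends only on $\sigma_s$ and the frame of the parent. Tests and factors must be computable in polynomial time.

\begin{lemma}\label{lem:sum}
The total weight of all consistent selections can be computed in time $AB^2\cdot(n+\log A)^{\calO(1)}$.
\end{lemma}

\begin{proof}
Let $\texttt{dp}[t;\sigma]$ be the total weight of the consistent selections on the subtree at $t$ that pick $\sigma$ at $t$, with the factor of $t$ omitted. For each child $s$ and each frame $f$ of $t$, scan $\Sigma_s$ once. For each $\sigma'\in\Sigma_s$ that is not rejected, add $\texttt{dp}[s;\sigma']$ times the factor of $s$ to a dictionary entry indexed by $f$, the frame of $\sigma'$, and the key of $\sigma'$. To compute $\texttt{dp}[t;\sigma]$, go through the at most $B^2$ choices of frames for the children. For each choice that passes the frame tests and is not rejected by $\sigma$, multiply the entries addressed by the keys of $\sigma$, and add up the products. This takes $\calO(AB^2)$ operations per node, on Laurent polynomials of size $(n+\log A)^{\calO(1)}$.
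\end{proof}

\paragraph{Naming the representatives.}
The edges of $H$ need not lie in bags. To check them we must sometimes know the representative of a part, but we cannot afford to store one of $n$ names for every part. We compute a short list of useful names for each node in advance.

For $uv\in E(H)$, let $\Pi_{uv}$ be the path of $T$ from $h(u)$ to $h(v)$. For $u\in V(H)$, let $Y_u$ consist of $h(u)$ and all nodes that lie on $\Pi_{uv}$ for more than $b$ neighbors $v$ of $u$ in $H$. This is a subtree, as all these paths start at $h(u)$. If $Y_u\cap Y_v=\emptyset$, let $\Pi'_{uv}\subseteq\Pi_{uv}$ be the shortest path from $Y_u$ to $Y_v$; otherwise let $\Pi'_{uv}=\emptyset$. Put
\[
U_u=Y_u\cup\bigcup_{v\in N_H(u)}\Pi'_{uv},\qquad K_t=\{u\in V(H): t\in U_u\}.
\]
Each $U_u$ is a subtree containing $h(u)$, and all these sets are computable in polynomial time. For a $V(H)$-partition $\calW$, let $E^*(\calW)$ be the set of edges $uv\in E(H)$ with $T_u\cap T_v\cap U_u\cap U_v\ne\emptyset$.

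\begin{lemma}\label{lem:names}
If $\calW$ is a witness structure, then $E^*(\calW)=E(H)$, and $|K_t|\le7b^2$ for every node $t$.
\end{lemma}

\begin{proof}
For $uv\in E(H)$, the subtrees $T_u$ and $T_v$ intersect, so their union contains $\Pi_{uv}$. If $t\notin T_u$, then every neighbor $v$ with $t\in\Pi_{uv}$ is active at $t$, and there are at most $b$ of them. Hence $Y_u\subseteq T_u$.

Let $uv\in E(H)$. By construction $U_u$ meets $Y_v\subseteq T_v\cap U_v$, and likewise $U_v$ meets $T_u$. Moreover, $h(u)\in T_u\cap U_u$ and $h(v)\in T_v\cap U_v$. So the four subtrees intersect pairwise, and the Helly property gives $uv\in E^*(\calW)$.

For an edge $f$ of $T$, let $J_f$ be the graph formed by the edges $uv\in E(H)$ such that $\Pi'_{uv}$ contains $f$. The at most $b$ representatives active at one end of $f$ form a vertex cover of $J_f$. If $u$ is incident with an edge of $J_f$, then some end of $f$ is outside $Y_u$. This end lies on $\Pi_{uv}$ for all $uv\in E(J_f)$, so $u$ has degree at most $b$ in $J_f$. Therefore $J_f$ has at most $b^2$ edges. Now, if $u\in K_t$, then either $t\in Y_u\subseteq T_u$, or $u$ is incident with an edge of $J_f$ for one of the at most three edges $f$ at $t$. Thus $|K_t|\le b+6b^2$.
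\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lc}]
If some $K_t$ has more than $7b^2$ elements, we answer \textsc{No}. Otherwise we apply Lemma~\ref{lem:sum} as follows.

\emph{Frames.} A frame at $t$ consists of a trace with $S_t=V(H)\cap X_t$ and a map $\nu_t\colon\calP_t\to K_t\cup\{\bot\}$. There are $2^{\calO(b\log b)}$ frames. We test (T1)--(T3) and the following rule. If $\pi_t(P)=t$, then $\nu_t(P)$ is the vertex of $S_t$ in $P$. Otherwise, let $P'$ continue $P$ at $s=\pi_t(P)$. Then $\nu_t(P)=\nu_s(P')$ if this value is in $K_t$, and $\nu_t(P)=\bot$ if it is not.

By Lemma~\ref{lem:trace}, the frames that pass these tests describe a $V(H)$-partition $\calW$. Since $U_u$ is a subtree containing $h(u)$, induction on the distance to $h(u)$ shows that the rule has a unique solution: $\nu_t(W_u\cap X_t)$ is $u$ if $t\in U_u$, and is $\bot$ otherwise.

\emph{Signatures.} A signature is a frame together with a set $F_t$ of pairs of parts of $\calP_t$ that contains all pairs joined by an edge of $G[X_t]$. The key test for $st$ requires $F_s$ and $F_t$ to agree on the pairs whose two parts both continue across $st$. As each $T_u\cap T_v$ is connected, consistent selections correspond bijectively to pairs $(\calW,F)$, where $\calW$ is a $V(H)$-partition and
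\[
Q(\calW)\subseteq F\subseteq I(\calW).
\]

\emph{Weights.} Writing $E^*=E^*(\calW)$, we give $(\calW,F)$ the weight
\[
(-1)^{|F|}\,\alpha^{|F|-|E^*|-|F\cap E^*|}.
\]
This weight factors as required. Count each $uv\in F$ at the top node of $T_u\cap T_v$. Count each member of $E^*$, and of $F\cap E^*$, at the top node of $T_u\cap T_v\cap U_u\cap U_v$; on this subtree both names are displayed, so we can look up whether $uv\in E(H)$. None of these nodes is the root, and each is recognized from its own signature and the frame of its parent.

\emph{Correctness.} The exponent of $\alpha$ equals
\[
-|E(H)|+|E(H)\setminus E^*|+|F\setminus E^*|.
\]
So it equals $-|E(H)|$ exactly when $F\subseteq E^*=E(H)$. Fix $\calW$ with $E^*=E(H)$, and note that then $E(H)\subseteq I(\calW)$. The contribution of $\calW$ to the coefficient of $\alpha^{-|E(H)|}$ is
\[
\sum_{Q(\calW)\subseteq F\subseteq E(H)}(-1)^{|F|}=
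\begin{cases}(-1)^{|E(H)|}&\text{if }Q(\calW)=E(H),\\0&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:names}, every witness structure has $E^*=E(H)$. Hence this coefficient is, up to sign, the number of witness structures.

There are $2^{\binom b2+\calO(b\log b)}$ signatures per node. Lemma~\ref{lem:sum} and~\eqref{eq:b} give the running time.
\end{proof}

\subsection{Conditional Lower Bound}

Our reduction moves a window of $w+1$ representatives along a path decomposition. A pair in the window can store a bit until one of its members leaves. The pairs that enter at the same time have different lifetimes, so they act as delay lines of different lengths. The next lemma rewrites a formula so that all but a logarithmic part of its width is carried by such lines.

\begin{lemma}\label{lem:delay}
Let $\Phi$ be a 3-CNF formula with a path decomposition of its primal graph of width $p$. Let $w\ge2$ and $D\subseteq[2w]$ satisfy $\sum_{d\in D}d>p$. In time $(|\Phi|+w)^{\calO(1)}$ one can compute an equisatisfiable CNF formula $\Psi$, whose variables are divided into \emph{local variables} and \emph{wires}, and a path decomposition $\mathcal B$ of the incidence graph of $\Psi$ with the wires removed, such that the following hold.
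\begin{enumerate}[label=(\alph*),nosep]
\item Each bag has size $\calO(\log w)$ and carries an integer \emph{time}. The times are nondecreasing along $\mathcal B$ and skip no value.
\item The wires have distinct names $\omega_{\tau,d}$ with $d\in D$. The wire $\omega_{\tau,d}$ occurs in exactly two clauses: negatively in a \emph{writing clause} that lies in a bag of time $\tau$, and positively in a \emph{reading clause} that lies in a bag of time $\tau+d$. No clause contains two wires.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that every variable occurs in a clause. By copying and deleting bags and renumbering the clauses $C_1,\dots,C_m$, we obtain bags $B_1,\dots,B_m$ such that $B_j$ contains the variables of $C_j$. Each variable occupies an interval of bags.

A \emph{register} is a pair $(d,\rho)$ with $d\in D$ and $0\le\rho<d$. There are $N=\sum_{d\in D}d$ registers, where $p+1\le N\le4w^2$. By greedily coloring the intervals, assign registers to the variables so that those in a common bag get different registers.

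A \emph{slot} is a pair $(\tau,d)\in[2wm]\times D$. Its \emph{phase} is $j=\lceil\tau/(2w)\rceil$. It \emph{holds} the variable of $B_j$ that has register $(d,\tau\bmod d)$, if there is one. As $d\le2w$, every variable of $B_j$ is held by some slot of phase $j$. The slots holding a given variable form a progression $(\tau,d),(\tau+d,d),\dots,(\tau+id,d)$.

For each slot $\sigma$ that holds a variable, create a local variable $a_\sigma$. The formula $\Psi$ has three kinds of clauses.
\begin{enumerate}[nosep]
\item For each $j$, a clause $C'_j$, obtained from $C_j$ by replacing each variable with $a_\sigma$ for a slot $\sigma$ of phase $j$ that holds it.
\item Whenever $(\tau,d)$ and $(\tau+d,d)$ hold the same variable, the writing clause $(a_{\tau,d}\vee\neg\omega_{\tau,d})$ and the reading clause $(\omega_{\tau,d}\vee\neg a_{\tau+d,d})$.
\item Clauses for a counter. Order the slots lexicographically. The value of the counter before the first slot, and after each slot, is written in $\ell=\lceil\log_2(N+1)\rceil$ new local variables. At slot $\sigma$ the counter changes by $(\delta_1-\delta_2)a_\sigma$, where $\delta_1$ and $\delta_2$ indicate whether $\sigma$ is the first and the last slot of its variable, respectively. At a slot holding no variable it is unchanged. The initial and final values are $0$.
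\end{enumerate}
Each step of the counter involves at most $2\ell+1$ variables, so $w^{\calO(1)}$ clauses express it.

If $\Phi$ is satisfiable, give every $a_\sigma$ and every wire the value of the variable it stands for. The counter then counts the true variables whose first slot has passed and whose last slot has not. These have different registers, so its value stays in $\{0,\dots,N\}$, and $\Psi$ is satisfied.

Conversely, suppose that $\Psi$ is satisfied. The clauses of the second kind make the values $a_\sigma$ of each variable nonincreasing. The counter shows that the differences between their first and last values sum to zero. Hence all copies of each variable agree, and the clauses $C_j'$ show that $\Phi$ is satisfied.

To build $\mathcal B$, give each slot $\sigma=(\tau,d)$, in order, a run of bags of time $\tau$. All bags of the run contain $a_\sigma$ (if it exists), the counter variables before and after $\sigma$, and the clause $C'_j$ of its phase. In addition, each bag contains one of the other clauses belonging to $\sigma$, that is, its counter clauses and the clauses of the second kind containing $a_\sigma$. This gives (a) and (b).
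\end{proof}

Clauses will be checked by the following gadget.

\begin{lemma}\label{lem:tester}
Let $\calW$ be an $R$-partition of a graph. Let $z,g,g'\in R$ be distinct, and suppose that $gz$ and $g'z$ are the only pairs of $Q(\calW)$ containing $g$ or $g'$. If $c\notin R$ is a vertex whose neighbors in $R$ are exactly $g$ and $g'$, then $c\in W_z$, and $c$ has a neighbor in $W_z\setminus R$.
\end{lemma}

\begin{proof}
The representative of $c$ lies in $\{g,z\}\cap\{g',z\}$, so it is $z$. The set $W_z$ is connected and contains neither $g$ nor $g'$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lc}]
Take $\Phi$ with a path decomposition of width $p$. Let $w$ be the least integer with $\binom w2>p$, and apply Lemma~\ref{lem:delay} with $D=[w-1]$.

\emph{Construction of $H$.} Assign to each variable $\xi$ of $\Psi$ a pair $e_\xi$ of vertices. A local variable gets two private vertices. The wires share vertices named $x_i$, and $\omega_{\tau,d}$ gets the pair $\{x_{\tau+d},x_{\tau+w}\}$. These pairs are all different. The set $R=V(H)$ of \emph{terminals} consists of the vertices in these pairs, a \emph{hub} $z$, and two \emph{guards} $g,g'$. The edges of $H$ are the pairs $e_\xi$ and all pairs containing $z$.

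\emph{Construction of $G$.} Start with $R$ and the edges at $z$. For each variable $\xi$, add two \emph{switches} $s_\xi$ and $s_{\neg\xi}$, both adjacent to $z$ and to the two vertices of $e_\xi$. For each clause, add a \emph{tester} adjacent to $g$, $g'$ and the switches of its literals. A switch is \emph{parked} if it lies in $W_z$.

$(\Rightarrow)$ Given a satisfying assignment of $\Psi$, put all testers and the switches of all true literals into $W_z$. This set is connected, because each tester has a parked neighbor. Put the other switch of $\xi$ into the witness set of one vertex of $e_\xi$. The adjacent pairs are then exactly the edges of $H$.

$(\Leftarrow)$ In a witness structure, Lemma~\ref{lem:tester} shows that each tester is in $W_z$ and has a parked neighbor. By connectivity, an unparked switch of $\xi$ lies in the witness set of a vertex of $e_\xi$. Switches are pairwise nonadjacent, so the edge $e_\xi$ can arise only from an unparked switch of $\xi$. Thus at most one switch of $\xi$ is parked. Some assignment therefore makes the literals of all parked switches true, and it satisfies $\Psi$.

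\emph{Width.} In each bag of $\mathcal B$, replace every local variable by its two terminals and two switches. Replace every clause by its tester, together with the switch of its wire literal if it has one. To each bag of time $\tau$, add $z,g,g'$ and those of $x_\tau,\dots,x_{\tau+w}$ that exist. The pair of $\omega_{\tau,d}$ is present at both times $\tau$ and $\tau+d$. We therefore obtain a path decomposition of $G\cup H$, of width
\[
w+\calO(\log w)=(1+o(1))\sqrt{2p}.
\]
The reduction takes polynomial time. For $0<\eps<1/2$, an algorithm as in the statement would decide $\Phi$ in time $2^{(1-2\eps)p+o(p)}|\Phi|^{\calO(1)}$, contrary to the \pwSETH.
\end{proof}

\section{Parameterized by Treewidth of the Union}\label{sec:mclc}

We now turn to common contractions.

\thmMCLC*

\subsection{Algorithmic Result}

Fix a nice tree decomposition $(T,(X_t))$ of $G\cup H$. Restricting its bags gives nice decompositions of $G$ and of $H$. Consider a set $S\subseteq V(G)\cap V(H)$ with $S$-partitions $\calW^G$ and $\calW^H$. We abbreviate $Q^G=Q(\calW^G)$ and $I^G=I(\calW^G)$, and likewise for $H$.

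Each $u\in S$ now has two subtrees $T^G_u$ and $T^H_u$, both containing $h(u)$. It is \emph{active in $G$} on the first and \emph{active in $H$} on the second. Their intersection $Z_u$ is the \emph{core} of $u$. Let $A_t$ be the set of representatives active at $t$ in at least one graph. A pair in $A_t$ is \emph{double} at $t$ if both members are active in both graphs. It is \emph{mixed} at $t$ if one member is active only in $G$ and the other only in $H$.

Two representatives may meet in $G$ at one place of $T$, and in $H$ at a distant place. We must send one bit between these places, without storing it a second time where it is already available. The following definition provides the route.

\begin{definition}[Links]
An edge $st$ of $T$ \emph{carries} a pair $e=uv$ if one of the following holds.
\begin{enumerate}[label=(L\arabic*),nosep]
\item Both $s$ and $t$ lie in $Z_u\cap Z_v$.
\item The edge separates $h(u)$ from $h(v)$. At its end farther from $h(u)$, the vertex $u$ is active in exactly one of the two graphs. At its end farther from $h(v)$, the vertex $v$ is active in exactly the other graph.
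\end{enumerate}
A set $L$ of nodes $t$ with $u,v\in A_t$ is \emph{admissible} for $e$ if it satisfies both conditions below.
\begin{enumerate}[label=(M\arabic*),nosep]
\item If an edge carries $e$, then $L$ contains both or neither of its ends.
\item If $x\in\{u,v\}$ and $t\in L\setminus Z_x$, then the edge from $t$ towards $h(x)$ carries $e$.
\end{enumerate}
\end{definition}

If an edge carries $uv$, then $u$ and $v$ are active at both of its ends. The empty set is always admissible.

\begin{lemma}\label{lem:link}
A pair $e=uv$ has a nonempty admissible set if and only if $e\in I^G\cap I^H$. In that case the set is unique; call it $L_e$. It has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $L_e$ is a subtree whose edges are exactly the edges carrying $e$. It meets both $T^G_u\cap T^G_v$ and $T^H_u\cap T^H_v$.
\item If $t\in L_e$ and $e$ is neither double nor mixed at $t$, then for some $x\in\{u,v\}$ the node $t$ lies in $Z_x$ and has a neighbor outside $Z_x$.
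\end{enumerate}
\end{lemma}

\begin{proof}
An edge of type (L2) separates $Z_u$ from $Z_v$. Suppose first that the cores intersect. Then $e\in I^G\cap I^H$, and only (L1) can occur. By (M2), an admissible set lies in $Z_u\cap Z_v$, and by (M1) it is empty or equals this subtree. All claims follow.

Now let the cores be disjoint, and let $t_0,\dots,t_r$ be the shortest path from $Z_u$ to $Z_v$. Only edges of this path can carry $e$. Every node is outside at least one core, so by (M2) an admissible set lies on the path. If it contains $t_i$ with $i>0$, then $t_{i-1}t_i$ carries $e$, and the set contains $t_{i-1}$. The same holds in the other direction. Thus a nonempty admissible set exists exactly when all edges of the path carry $e$, and it is then the whole path.

Suppose that $e\in I^G\cap I^H$. As $t_1\notin Z_u$, we may assume by symmetry that $t_1\notin T_u^G$. The subtree $T_v^G$ meets $T_u^G$ and contains $t_r$, so it contains the whole path. Hence $t_0,\dots,t_{r-1}\notin T_v^H$, since these nodes are outside $Z_v$. The subtree $T_u^H$ meets $T_v^H$ and contains $t_0$, so it also contains the whole path. Every edge of the path therefore satisfies (L2). The pair is mixed at the inner nodes, while $t_0\in T^G_u\cap T^G_v$ and $t_r\in T^H_u\cap T^H_v$. This gives (a) and (b).

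Conversely, suppose that all edges of the path carry $e$. By symmetry, the first edge gives $t_1\notin T_u^G$ and $t_0\in T_v^G$, so $e\in I^G$. By the last edge, $u$ is active at $t_r$. It cannot be active there in $G$, so $t_r\in T_u^H\cap T_v^H$ and $e\in I^H$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mclc}]
We again use Lemma~\ref{lem:sum}.

\emph{Frames.} A frame consists of a trace for $G$ and a trace for $H$ with the same set $S_t$, and a partial matching between the parts of the two traces. There are $2^{\calO(b\log b)}$ frames. We test (T1)--(T3) for both graphs. We also test that two parts are matched if and only if they share a vertex of $S_t$, or they point to the same neighbor of $t$ and their continuations there are matched. By induction along the pointers, this says that exactly the parts with the same representative are matched.

The frames that pass thus correspond bijectively to triples $(S,\calW^G,\calW^H)$. The frame at $t$ displays $A_t$ without names, as the matched pairs and the unmatched parts. A representative active at two adjacent nodes is active at both in the same graph, namely in any graph in which it is active at the node farther from $h(u)$. So adjacent frames show which representatives they share, and which pairs the edge between them carries.

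\emph{Signatures.} We add three sets $F_t^G,F_t^H,M_t$ of pairs in $A_t$. The set $F_t^G$ consists of pairs whose members are both active in $G$, and contains every pair whose parts are joined by an edge of $G$ inside the bag. The set $F_t^H$ is analogous. Across an edge $st$, the key test requires
\begin{itemize}[nosep]
\item $F^G_s$ and $F^G_t$ to agree on the pairs active in $G$ at both ends, and likewise for $H$;
\item $M_s$ and $M_t$ to agree on the pairs carried by $st$.
\end{itemize}
In addition, each side rejects if one of its pairs violates (M2) on this edge. Thus $\{t:e\in M_t\}$ is required to be admissible for every $e$. By Lemma~\ref{lem:link}, consistent selections correspond bijectively to tuples $(S,\calW^G,\calW^H,F^G,F^H,M)$ with
\[
Q^G\subseteq F^G\subseteq I^G,\qquad Q^H\subseteq F^H\subseteq I^H,\qquad M\subseteq I^G\cap I^H,
\]
where $M_t=\{e\in M:t\in L_e\}$.

\emph{Weights.} Give such a tuple the weight
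\[
(-1)^{|F^G|+|F^H|}\,\alpha^{|F^G\setminus M|+|F^H\setminus M|}\,\beta^{|S|}.
\]
Count $u\in S$ at $h(u)$, and count $uv\in F^G$ at the top node of $T_u^G\cap T_v^G$. Count $e=uv\in F^G\cap M$, to be subtracted, at the top node of $L_e\cap T_u^G\cap T_v^G$. By Lemma~\ref{lem:link}(a), this subtree is nonempty, and its top node is recognized from its signature and the parent's frame. Do the same for $H$. So the weight factors as required.

\emph{Correctness.} The exponent of $\alpha$ is zero exactly when $F^G,F^H\subseteq M$. For fixed $S,\calW^G,\calW^H,M$, the signs of these terms sum to
\[
\Bigl(\sum_{Q^G\subseteq F^G\subseteq M}(-1)^{|F^G|}\Bigr)\Bigl(\sum_{Q^H\subseteq F^H\subseteq M}(-1)^{|F^H|}\Bigr).
\]
This is $1$ if $Q^G=M=Q^H$, and $0$ otherwise. Hence the coefficient of $\alpha^0\beta^j$ counts the triples $(S,\calW^G,\calW^H)$ with $|S|=j$ and $Q^G=Q^H$. These coefficients decide the instance.

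\emph{Discarding signatures.} Call a signature \emph{small} if
\begin{enumerate}[label=(\roman*),nosep]
\item the graph $(A_t,F_t^G\cup F_t^H\cup M_t)$ has treewidth at most $b-1$; and
\item at most $12b$ pairs of $M_t$ are neither double nor mixed.
\end{enumerate}
A tuple with $F^G,F^H\subseteq M$ uses only small signatures. Indeed, (i) holds because $M\subseteq I^G$. For (ii), suppose that $t\in Z_x$ and a neighbor $s$ is outside $Z_x$. Then $W_x^G$ or $W_x^H$ contains the only vertex of $X_t\setminus X_s$. There are at most six such $x$, and each lies in fewer than $2b$ pairs, so Lemma~\ref{lem:link}(b) gives (ii). Discarding all other signatures therefore does not change the coefficients of $\alpha^0\beta^j$.

It remains to list the small signatures. Fix a frame in which $c\le b$ representatives are active in both graphs, so that $|A_t|\le2b-c$. Every graph on $A_t$ of treewidth at most $b-1$ is contained in a graph $\Gamma$ built as follows. Order $A_t$, make the first $\min\{b,|A_t|\}$ vertices a clique, and join each later vertex to a clique of $b-1$ earlier vertices. At each step there are at most $2b^2$ such cliques. So there are $2^{\calO(b\log b)}$ graphs $\Gamma$, and each has at most
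\[
\tbinom b2+(b-c)(b-1)=3\tbinom b2-c(b-1)
\]
edges. Choose $\Gamma$, and choose the exceptional pairs of (ii) in $2^{\calO(b\log b)}$ ways.

Now a double pair of $\Gamma$ has at most eight possible patterns of membership in the three sets. A mixed pair can belong only to $M_t$. Any other pair has its membership in $M_t$ already decided, and is eligible for at most one of $F_t^G$ and $F_t^H$. The number of remaining choices is thus at most
\[
2^{|E(\Gamma)|}\cdot4^{\binom c2}\le2^{3\binom b2-c(b-1)+c(c-1)}\le2^{3\binom b2}.
\]
Hence the small signatures can be listed, with duplicates removed, in time $2^{3\binom b2+\calO(b\log b)}n^{\calO(1)}$. Lemma~\ref{lem:sum} and~\eqref{eq:b} finish the proof.
\end{proof}

\subsection{Conditional Lower Bound}

A vertex of a bag can serve one representative in $G$ and a different one in $H$. We use this to obtain longer delays: a bit is written in $H$ and is later read in $G$.

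\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mclc}]
Take $\Phi$ with a path decomposition of width $p$. Let $w\ge2$ be the least integer with $w(3w-1)/2>p$. Apply Lemma~\ref{lem:delay} with $D=\{w,\dots,2w-1\}$, whose sum is $w(3w-1)/2$. We first build graphs $G_0,H_0$ with a prescribed set $R$ of representatives. We then rename vertices to make the width small.

\emph{Construction of $G_0$ and $H_0$.} Give each variable $\xi$ of $\Psi$ a pair $e_\xi=u_\xi v_\xi$ of \emph{ordinary terminals}. A local variable gets two private terminals, and the wire $\omega_{\tau,d}$ gets $\{x_{\tau+d-w},x_{\tau+w}\}$. These pairs are all different. The set $R$ consists of the ordinary terminals and seven \emph{special} ones: a hub $z$ and, for each $J\in\{G_0,H_0\}$, two guards $g_J,g'_J$ and a vertex $q_J$.

Both graphs contain $R$. In both, $z$ is adjacent to the four guards, and each of $z,q_{G_0},q_{H_0}$ is adjacent to all ordinary terminals. All further vertices belong to only one of the graphs. For each variable $\xi$ and each $J\in\{G_0,H_0\}$, add to $J$ a \emph{gadget}: a path $s_\xi,m_\xi,s_{\neg\xi}$ in which
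\begin{itemize}[nosep]
\item the switch $s_\xi$ is also adjacent to $z$ and $u_\xi$;
\item the switch $s_{\neg\xi}$ is also adjacent to $z$, $u_\xi$ and $v_\xi$;
\item the middle vertex $m_\xi$ is also adjacent to $q_J$.
\end{itemize}
Each writing clause gets a tester in $H_0$, and every other clause gets a tester in $G_0$. A tester in $J$ is adjacent to $g_J$, $g'_J$ and the switches of its literals in $J$.

We claim that $\Psi$ is satisfiable if and only if $G_0$ and $H_0$ have $R$-partitions with the same set $Q$ of adjacent pairs.

$(\Rightarrow)$ In both graphs, put the testers and the switches of the true literals into $W_z$. Put the other two vertices of the gadget of $\xi$ into $W_{u_\xi}$. All sets are connected. In both graphs, the adjacent pairs are the edges between terminals together with the pairs $e_\xi$ of the true variables.

$(\Leftarrow)$ The vertices $g_J,g'_J,q_J$ have only terminals as neighbors in the graph other than $J$, so their witness sets there are singletons. Hence $Q$ pairs each guard only with $z$, and $zq_J\notin Q$. By Lemma~\ref{lem:tester}, every tester lies in $W_z$ and has a parked switch as a neighbor. Set $\xi$ to true exactly when $e_\xi\in Q$. It suffices to show that, in either graph $J$, the literal of a parked switch is true.

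As the testers lie in $W_z$, a gadget vertex in $W_r$ with $r\ne z$ is connected to $r$ within $W_r$ through its own gadget. So the gadget of $\xi$ meets only the witness sets of $z,q_J,u_\xi,v_\xi$, and only this gadget can produce the pair $e_\xi$. Suppose that $s_{\neg\xi}$ is parked. It is the only neighbor of $v_\xi$ in the gadget, so $e_\xi\notin Q$. Suppose instead that $s_\xi$ is parked. Since $zq_J\notin Q$, the vertex $m_\xi$ lies in neither $W_z$ nor $W_{q_J}$. It thus lies in $W_{u_\xi}$ or $W_{v_\xi}$, and by connectivity $s_{\neg\xi}$ lies in the same set. Hence $e_\xi\in Q$. This proves the claim.

\emph{Construction of $G$ and $H$.} Rename each terminal $x_i$ to $y_i$ in $G_0$, and to $y_{i-w}$ in $H_0$. For $r\in R$, write $r^G$ and $r^H$ for its names in the two graphs; thus $r^G=r^H=r$ unless $r$ is some $x_i$. Add each $x_i$ back to both graphs as a new vertex, adjacent to $x_i^G$ in the first and to $x_i^H$ in the second. Let $\eta$ be the number of vertices $y_j$ that occur in both graphs.

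An \emph{$(a,a')$-bundle} is a set of $\eta+3$ new common vertices, called \emph{leaves}, that are adjacent only to $a$ in the first graph and only to $a'$ in the second. For each $r\in R$, add an $(r^G,r)$-bundle, an $(r,r)$-bundle and an $(r,r^H)$-bundle. This gives $G$ and $H$. With $\Lambda$ the set of all leaves, put
\[
\theta=|R|+|\Lambda|,\qquad k=|V(G)|+|V(H)|-2\theta.
\]

$(\Rightarrow)$ Suppose that $G_0$ and $H_0$ have $R$-partitions with equal adjacent pairs. Let each $x_i$ join and represent the set of its renamed copy, and keep the leaves as singletons. This gives a common contraction on $R\cup\Lambda$.

$(\Leftarrow)$ Consider a common contraction on a set $S$ with $|S|\ge\theta$. Let $\phi(v)$ and $\psi(v)$ be the representatives of a vertex $v$ in $G$ and in $H$. There are $\theta+\eta$ common vertices, so each $(a,a')$-bundle has at least three leaves in $S$. One of them differs from $\phi(a)$ and from $\psi(a')$. Its witness set is a singleton in both graphs, so its only neighbor in the common contraction is both $\phi(a)$ and $\psi(a')$. Hence, for every $r\in R$,
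\[
\phi(r^G)=\psi(r)=\phi(r)=\psi(r^H)=:\iota(r).
\]
Every $s\in S\setminus\Lambda$ has the form $r$ or $r^G$, and so $s=\phi(s)=\iota(r)$. Since $|S|\ge|R|+|\Lambda|$, it follows that $\Lambda\subseteq S$ and that $\iota$ is a bijection from $R$ to $S\setminus\Lambda$. In particular, all leaves are singletons in both graphs. Delete the leaves. Then delete each $x_i$, which is now pendant and lies in the same set as its neighbor. After undoing the renaming, we have $R$-partitions of $G_0$ and $H_0$ with equal adjacent pairs.

\emph{Width.} In each bag of $\mathcal B$, replace every local variable by its two terminals and its two gadgets, and every clause by its tester. Add the $H_0$-gadget of each wire to the bags of its writing clause, and its $G_0$-gadget to the bags of its reading clause. To each bag of time $\tau$, add the seven special terminals and those of $y_{\tau-w},\dots,y_\tau$ that exist.

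In $H$, the terminals of $\omega_{\tau,d}$ are named $y_{\tau+d-2w}$ and $y_\tau$, and both are present at time $\tau$. In $G$, they are named $y_{\tau+d-w}$ and $y_{\tau+w}$, and both are present at time $\tau+d$. For each $r\in R$, some bag contains both $r^G$ and $r^H$. For $r=x_i$, any bag of time $i$ will do, and such a bag exists because $i$ lies between the writing and reading times of a wire. After this bag, insert copies of it that also contain $r$ and one leaf of the bundles of $r$ at a time.

We obtain a path decomposition of $G\cup H$ of width $w+\calO(\log w)=(1+o(1))\sqrt{2p/3}$. The reduction takes polynomial time. For $0<\eps<3/2$, an algorithm as in the statement would decide $\Phi$ in time $2^{(1-2\eps/3)p+o(p)}|\Phi|^{\calO(1)}$, contrary to the \pwSETH.
\end{proof}

\section{\NP-hardness When Both Graphs are Trees}\label{sec:trees}

We next show that it does not help to bound the two treewidths separately.

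\thmTrees*

\begin{proof}
The two partitions certify membership in \NP. For hardness we reduce from \textsc{Independent Set}. Subdividing an edge twice raises the independence number by exactly one~\cite{Poljak74}. We may thus assume that the input is $(J,q)$, where $J$ arises from some graph by subdividing every edge twice. Let $E_G$ consist of the edges of $J$ at the original vertices, and let $E_H$ consist of the middle edges. Each of $(V(J),E_G)$ and $(V(J),E_H)$ is a disjoint union of stars, where a single vertex counts as a star. Fix a center in each star.

\emph{Construction.} Let $m=|V(J)|$, $L=3m+1$ and $L_o=(L+1)m+3$. Both trees contain a path $P_o$ with $L_o$ vertices. For each $v\in V(J)$, both contain a path $P_v$ with $L$ vertices, and a \emph{connector} adjacent to its first vertex.

To complete $G$, use the stars of $E_G$. Join the connectors of all centers into a path, and attach one end of it to the last vertex of $P_o$. For each star with center $u$, join the connectors of its other vertices into a path, and attach one end of it to the last vertex of $P_u$. Complete $H$ in the same way using $E_H$. We ask for a common contraction with at least $L_o+Lq$ vertices.

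Both graphs are trees of maximum degree three. In either tree, we can delete one path, and then one path from each remaining component, so that only disjoint paths are left. Hence the pathwidth is at most three. Root both trees at the first vertex of $P_o$. In $G$, the path $P_v$ lies below $P_u$ exactly when $uv\in E_G$ and $u$ is the center of its star. The same holds in $H$ with $E_H$.

$(\Rightarrow)$ Let $I$ be an independent set of size $q$. In neither tree does one of the paths $P_v$ with $v\in I$ lie below another. For each $v\in I$, contract everything below $P_v$ into its last vertex. Contract all other vertices outside $P_o$ and these paths into the last vertex of $P_o$. Both trees become the same tree on $L_o+Lq$ vertices.

$(\Leftarrow)$ Let $M$ be a common contraction on a set $S$ with $|S|\ge L_o+Lq$. Only $(L+1)m$ vertices lie outside $P_o$, so $S$ contains at least three vertices of $P_o$. Let $I$ be the set of $v\in V(J)$ such that $S$ contains at least three vertices of $P_v$. Then $|S|\le L_o+L|I|+3m$, and hence $|I|\ge q$.

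For $v\in I\cup\{o\}$, choose $s_v\in S\cap V(P_v)$ with vertices of $S$ on both sides of it along $P_v$. The inner vertices of $P_v$ have degree two, so in both trees the witness set of $s_v$ lies inside $P_v$. The path from $s_o$ to $s_v$ in the tree $M$ consists of the witness sets met by the corresponding path in $G$. Therefore, for distinct $u,v\in I$, it passes through $s_u$ exactly when $P_v$ lies below $P_u$ in $G$. The same is true for $H$.

If $I$ contained an edge of $J$, that edge would belong to exactly one of $E_G$ and $E_H$. One of its two paths would then lie below the other in exactly one of the trees, a contradiction. Thus $I$ is independent.
\end{proof}

\section{Parameterized by Vertex Cover Number}\label{sec:vc}

Finally, we extend the \ETH\ lower bound of~\cite{MT25} to a much larger parameter.

\thmVC*

\begin{proof}
Let $\Phi$ be a CNF formula with $N$ variables, in which each clause has one to three literals on distinct variables, and each variable occurs in one to three clauses. Under the \ETH, such formulas cannot be decided in time $2^{o(N)}$. Indeed, in an instance of \textsc{3-Sat} we can give each occurrence its own variable, and tie the copies of a variable by a cycle of implications.

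Greedily color the variables with seven colors so that those in a common clause differ. Split the color classes into $\calO(\sqrt N)$ \emph{groups} of size at most $\lceil\sqrt N\rceil$. Then greedily color the clauses with colors $1,\dots,9\lceil\sqrt N\rceil$ so that two clauses meeting the same group differ. Thus, for each group $i$ and color $j$, there is at most one occurrence of a variable of group $i$ in a clause of color $j$.

\emph{Construction of $H$.} There are two \emph{rows} $r_i^0,r_i^1$ for each group $i$, a \emph{column} $c_j$ for each color $j$, and one more column $c_0$. Every row is adjacent to all other vertices, and the columns are pairwise nonadjacent. Suppose that setting a variable of group $i$ to $a\in\{0,1\}$ satisfies a clause $C$ of color $j$. We then call the edge $r_i^ac_j$ a \emph{demand} of $C$.

\emph{Construction of $G$.} Remove all demands from $H$, and add the following independent set.
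\begin{itemize}[nosep]
\item For each variable $\xi$, of group $i$, add a vertex adjacent to $r_i^0$, $r_i^1$, $c_0$ and the columns of the clauses containing $\xi$.
\item For each clause $C$, with $\ell$ literals and color $j$, add $\ell-1$ vertices. Each is adjacent to $c_0$, $c_j$ and the $\ell$ rows in the demands of $C$.
\end{itemize}

In a witness structure, each new vertex lies in the witness set of one of its neighbors. It is adjacent to at least two columns, so this neighbor must be a row. Conversely, any choice of an adjacent row for every new vertex creates only edges of $H$. So we have a \textsc{Yes}-instance exactly when some such choice creates all demands.

Read the choice of $r_i^a$ by the vertex of $\xi$ as setting $\xi=a$. By the property of the colorings, the demand for the occurrence of $\xi$ in $C$ can be created only by the vertex of $\xi$ or by a vertex of $C$. The vertex of $\xi$ creates it exactly when the literal is true. The vertices of $C$ can create any $\ell-1$ of its demands, but not all $\ell$. Hence all demands can be created if and only if $\Phi$ is satisfiable.

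The reduction takes polynomial time, and $V(H)$ is a vertex cover of $G\cup H$ of size $\calO(\sqrt N)$. The theorem follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under the \pwSETH, the optimal dependence on the width $w$ is $2^{(1/2+o(1))w^2}$ for \LC. For \MCLC\ it is $2^{(3/2+o(1))w^2}$, with $w$ the width of $G\cup H$. In both cases treewidth is no harder than pathwidth. The second problem is \NP-complete if only the widths of the individual graphs are bounded.

Some questions remain. For the vertex cover number and the feedback vertex set number, Theorems~\ref{thm:lc} and~\ref{thm:vc} show that the exponent is quadratic and that its constant is at most $1/2$, but they do not determine the constant. It is also open whether the term $\calO(w\log w)$ in our exponents can be reduced to $\calO(w)$. Lastly, it would be interesting to know how well the largest common contraction of two labeled trees can be approximated.

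\end{document}
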